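\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pfrac}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
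\allowdisplaybreaks

\begin{document}

\title[Singular invariants in every half-integral weight]{Singular invariants and coefficients of harmonic Maass forms of every half-integral weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andersen expressed the coefficients of harmonic Maass forms of weight $5/2$ on $\SL_2(\Z)$ through traces of singular invariants. His theorem requires a squarefree index, and its real quadratic traces involve the spectral derivative of a Poincar\'e series. We prove a formula for all indices whose integrand is an explicit polynomial in $E_2$, $1/y$, and the derivatives of a weakly holomorphic form. It holds for every half-integral weight and every multiplier system on $\SL_2(\Z)$. When cusp forms are present a Hecke operator must be applied, and we reach every Hecke operator for which such a formula can exist. The proof evaluates each Kloosterman sum for an odd power of the eta multiplier as a single quadratic Weyl sum.
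\end{abstract}

\maketitle

\section{Introduction}

Write $\tau=x+iy$, $e(x)=e^{2\pi ix}$ and $q=e(\tau)$. A \emph{harmonic Maass form} of weight $\kappa$ is a smooth function $h$ on the upper half-plane, modular of weight $\kappa$ and of at most linear exponential growth at the cusps, whose \emph{shadow} $\xi h:=2iy^\kappa\,\overline{\partial h/\partial\bar\tau}$ is holomorphic (see \cite{BF}). In half-integral weight, the coefficients of such forms are often traces of singular invariants, that is, sums of CM values or of cycle integrals. Duke, Imamo\=glu, and T\'oth \cite{DIT} found the cycle integrals of the $j$-function among the coefficients in weight $1/2$. Bruinier and Ono \cite{BO} wrote the partition function as a trace of CM values, and Andersen \cite{And} gave a real quadratic counterpart of their formula in weight $5/2$. In this paper we make Andersen's formula explicit, remove its hypotheses, and extend it to all half-integral weights.

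We first fix normalizations. Let $\ell\in\Z$ and
\[
\kappa:=\ell+\tfrac12,\qquad k:=\max(\ell,1-\ell).
\]
The multiplier systems of weight $\kappa$ on $\SL_2(\Z)$ are the powers $\ep^r$, $r\equiv2\ell+1\pmod4$, of the multiplier $\ep$ of the Dedekind eta function. Put $\sigma:=(-1)^{(2\ell+1-r)/4}$ and
\[
(N,\rho,\theta):=\begin{cases}\left(6,\ r,\ \pfrac{12}{\cdot}\right)&\text{if }3\nmid r,\\[2pt] \left(2,\ r/3,\ \pfrac{-4}{\cdot}\right)&\text{if }3\mid r.\end{cases}
\]
An \emph{index} is an integer congruent to $\rho$ modulo $4N$; the letters $m,n$ always denote indices. For odd $t$ let $t^*:=\pfrac{-4}{t}t$. With $y_n:=\pi|n|y/N$ and
\[
\beta(t):=\frac{\Gamma(1-\kappa,t)}{\Gamma(1-\kappa)},\qquad
\tilde\beta(t):=\frac1{\Gamma(1-\kappa)}\sum_{j\ge0}\frac{t^{j+1-\kappa}}{j!\,(j+1-\kappa)},
\]
each form $h$ in the space $H_\kappa(\ep^r)$ of harmonic Maass forms has a unique expansion
\begin{multline}\label{eq:h}
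h=\sigma\sum_{m<0}a_h(m)|m|^{\frac{\ell-1}2}q^{\frac m{4N}}+\sigma\sum_{m>0}a_h(m)m^{\frac{\ell-1}2}\tilde\beta(y_m)q^{\frac m{4N}}\\
+\sum_{n>0}p_h(n)n^{\frac\ell2}q^{\frac n{4N}}+\sum_{n<0}p_h(n)|n|^{\frac\ell2}\beta(y_n)q^{\frac n{4N}}.
\end{multline}
The first line contains the finitely many growing terms, and the second the decaying ones.

Suppose for the moment that $\kappa=5/2$ and $r=1$. Let $\one_m$ be the indicator function of $\{m\}$. For each $m$ there is a unique $h$ with $a_h=\one_m$, constructed by Ahlgren and Andersen \cite{AA}. It is $h_m/m$ in the notation of \cite{And}, and as there we write $p(m,n):=p_h(n)$. For $n<0$, the number of partitions of $(1-n)/24$ is $p(1,n)/\sqrt{|n|}$. The main theorem of \cite{And} states that
\begin{equation}\label{eq:andersen}
\Tr_v(m,n)=\sum_{d\mid v}d\pfrac m{v/d}\pfrac{12}dp(d^2m,n)\qquad\text{if $m$ is squarefree and $(v,6)=1$.}
\end{equation}
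For $m,n>0$ the left side is a sum of cycle integrals of $\partial_sP_v(\tau,s)|_{s=2}$, where $P_v(\tau,s)$ is a Poincar\'e series. When $mn$ is a square, this series is altered separately for each geodesic. Thus the integrand is no more accessible than the numbers $p(m,n)$ themselves. The formula of Bruinier and Ono, on the other hand, uses only the weight $-2$ form
\[
F_1(\tau):=\frac{E_2(\tau)-2E_2(2\tau)-3E_2(3\tau)+6E_2(6\tau)}{2\left(\eta(\tau)\eta(2\tau)\eta(3\tau)\eta(6\tau)\right)^2}=q^{-1}-10-29q-\cdots.
\]
We will see that $F_1$ and $E_2$ suffice for every $p(m,n)$.

The following definitions apply to all $\kappa$ and $r$. Let $\Gamma:=\Gamma_0(N)/\{\pm1\}$. Let $\sQ_D$ be the set of forms $Q=[a,b,c]$ of discriminant $D$ with $N\mid a$, positive definite if $D<0$, and let $\sQ_D^{(1)}$ be the subset with $b\equiv1\pmod{2N}$. For $D<0$ let $\tau_Q$ be the CM point of $Q$. For $D>0$ let $S_Q$ be the geodesic joining the roots of $Q$, oriented so that $d\tau/Q(\tau,1)>0$, and let $C_Q$ be its quotient by the stabilizer of $Q$ in $\Gamma$. If $D$ is a square, integrals over $C_Q$ are regularized as in Section~\ref{sec:quad}.

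Let $Q=[a,b,c]$ have discriminant $mn$ and not be negative definite. If $(a,b,c,m,n)=1$, then $Q$ properly represents a product $x_1x_2$ of positive integers with $(x_1,m)=(x_2,n)=1$, and we set
\begin{equation}\label{eq:chi}
\chi_{m,n}(Q):=\pfrac{m^*}{x_1}\pfrac{n^*}{x_2}.
\end{equation}
In general we give $Q$ the weight
\[
\omega_{m,n}(Q):=\begin{cases}d\,\chi_{m/d^2,\,n/d^2}(Q/d^2)&\text{if }(a,b,c,m,n)=d^2,\ d>0,\\0&\text{if $(a,b,c,m,n)$ is not a square.}\end{cases}
\]
This is symmetric in $m$ and $n$, and it is the usual genus character when $m$ is squarefree. Finally, let $\sR:=-q\frac d{dq}+\frac w{4\pi y}$ be the raising operator in weight $w$, and let
\[
E(\tau):=\frac1{12\,\#\{d\mid N\}}\sum_{d\mid N}dE_2(d\tau)-\frac1{4\pi y}.
\]

\begin{theorem}\label{thm:52}
Let $P:=\sR F_1$ and $G:=4\pi\left(3E\,\sR^2F_1-3E^2\,\sR F_1+2E^3F_1\right)$. For all $m,n\equiv1\pmod{24}$, not both negative, we have
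\[
p(m,n)=\begin{dcases}\frac1{\sqrt{|mn|}}\sum_{Q\in\Gamma\backslash\sQ^{(1)}_{mn}}\omega_{m,n}(Q)P(\tau_Q)&\text{if }mn<0,\\
\frac1{mn}\sum_{Q\in\Gamma\backslash\sQ^{(1)}_{mn}}\omega_{m,n}(Q)\int_{C_Q}G(\tau)Q(\tau,1)\,d\tau&\text{if }mn>0.\end{dcases}
\]
\end{theorem}

For example, $p(1,1)=-\int_0^\infty G(iy)y\,dy\approx-1.68$.

We now return to general $\kappa$ and $r$. Let $\Gamma^*$ be the group generated by $\Gamma$ and the Atkin--Lehner involutions $W_d$, $d\mid N$. Define a character $\psi$ of $\Gamma^*/\Gamma$ by $\psi(W_d):=\mu(d)\pfrac{\rho^*}d$. Let $\sM$ be the space of weakly holomorphic forms
\[
F=\sum_{v\ge1}c_F(v)q^{-v}+O(1)
\]
of weight $2-2k$ and character $\psi$ on $\Gamma^*$; if $k=1$ we also require the constant term to vanish. To $F\in\sM$ we attach a nearly holomorphic form $P_F:=\sR^{k-1}F$ of weight $0$, and one of weight $2\ell$:
\[
G_F:=\begin{dcases}C_k\sum_{j=0}^{2k-2}\frac{(-1)^jE^{j+1}}{j+1}\,\frac{\sR^{2k-2-j}F}{(2k-2-j)!}&\text{if }\ell\ge1,\\
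-\frac{(k-1)!}{(-2\pi)^k}F&\text{if }\ell\le0,\end{dcases}
\qquad C_k:=\frac{(2k-1)!\,(2\pi)^k}{(k-1)!\,\pi}.
\]
Let $\lambda:=\pfrac{\rho^*}6$ if $N=6$ and $\lambda:=-i\pfrac{\rho^*}2$ if $N=2$. For $f$ of character $\psi$ and of weight $0$ or $2\ell$, respectively, put
\[
\tr_{m,n}f:=\lambda\sum_{Q\in\Gamma\backslash\sQ_{mn}^{(1)}}\omega_{m,n}(Q)\times\begin{dcases}|mn|^{-1/2}f(\tau_Q)&\text{if }mn<0,\\(mn)^{-\ell/2}\int_{C_Q}f(\tau)Q(\tau,1)^{\ell-1}d\tau&\text{if }m,n>0.\end{dcases}
\]
Define $\Tr_F(m,n)$ to be $\tr_{m,n}P_F$ if $mn<0$, to be $\tr_{m,n}G_F$ if $m,n>0$, and to be $0$ if $m,n<0$.

In the normalization \eqref{eq:h}, the Hecke operators act on functions of an index by
\begin{equation}\label{eq:hecke}
T_vf(n):=\sum_{\substack{dgu=v\\g^2\mid n}}d\,\theta(dg)\pfrac{n^*/g^2}uf\pfrac{nd^2}{g^2},\qquad v\ge1.
\end{equation}
Here and below, terms with $\theta(d)=0$ are omitted. Let $T_F:=\sum_vc_F(v)v^{k-1}T_v$. Our main result is the following.

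\begin{theorem}\label{thm:main}
Let $h$ be a harmonic Maass form on $\SL_2(\Z)$ of any half-integral weight and any multiplier system. For every $F\in\sM$ and every index $n$ we have
\[
T_F\,p_h(n)=\sum_ma_h(m)\Tr_F(m,n).
\]
\end{theorem}

When $\kappa=5/2$ and $r=1$ there is a form $F_v=q^{-v}+O(1)$ in $\sM$ for each $v\geq1$. Theorem~\ref{thm:52} is the case $F=F_1$. Since the traces are symmetric in $m$ and $n$, the case $F=F_v$ gives
\[
\frac1v\Tr_{F_v}(m,n)=\sum_{dgu=v,\ g^2\mid m}d\pfrac{12}{dg}\pfrac{m/g^2}up\left(\frac{md^2}{g^2},n\right),
\]
which is an explicit version of \eqref{eq:andersen} with no condition on $m$ or $v$.

In general a Hecke operator is unavoidable, because $a_h$ does not change when a cusp form is added to $h$. Call a function $f$ of an index \emph{cuspidal} if
\[
\sum_{n>0}f(n)n^{\frac\ell2}q^{\frac n{4N}}\in S_\kappa(\ep^r)\qquad\text{and}\qquad\sum_{n<0}f(n)|n|^{\frac{1-\ell}2}q^{\frac{|n|}{4N}}\in S_{2-\kappa}(\ep^{-r}).
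\]
The next theorem shows that Theorem~\ref{thm:main} covers every Hecke operator that it could.

\begin{theorem}\label{thm:sharp}
For a finite linear combination $T$ of the $T_v$, the following are equivalent.
\begin{enumerate}
\item $T=T_F$ for some $F\in\sM$.
\item There are numbers $t(m,n)$, equal to zero for $m,n<0$, such that $Tp_h(n)=\sum_ma_h(m)t(m,n)$ for all $h\in H_\kappa(\ep^r)$ and all $n$.
\item $T$ annihilates all cuspidal functions.
\end{enumerate}
In particular, if $S_\kappa(\ep^r)=S_{2-\kappa}(\ep^{-r})=0$ then some $T_F$ is the identity.
\end{theorem}

The weights $\omega_{m,n}$ come from the Kloosterman sums
\[
K(m,n;c):=e(-r/8)\sum_{\substack{d\bmod c\\(d,c)=1}}\ep(\gamma)^{-r}e\pfrac{ma+nd}{4Nc},\qquad\gamma=\begin{pmatrix}a&*\\c&d\end{pmatrix}\in\SL_2(\Z).
\]
For $v\in\Z$ define the Weyl sum
\[
S_v(m,n;c):=\lambda\sum_{\substack{b\bmod2Nc\\b^2\equiv mn\,(4Nc)}}\theta(b)\,\omega_{m,n}\left(\left[Nc,b,\tfrac{b^2-mn}{4Nc}\right]\right)e\pfrac{bv}{2Nc}.
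\]

\begin{theorem}\label{thm:kloo}
For all indices $m,n$ and all $c\ge1$ we have $K(m,n;c)=\sqrt{c/2N}\,S_1(m,n;c)$. More generally, $S_0(m,n;c)=0$, and for every $v\ge1$
\[
S_v(m,n;c)=\sqrt{2N}\sum_{\substack{dgu=v\\g^2\mid n,\ g^2u\mid c}}g\,\theta(dg)\pfrac{n^*/g^2}u\frac{K(m,nd^2/g^2;c/g^2u)}{\sqrt{c/g^2u}}.
\]
\end{theorem}

For $r=m=v=1$ this is Selberg's formula for the sums in Rademacher's series. When one index is a fundamental discriminant, identities of this kind are due to Kohnen \cite{Koh}, to Andersen \cite{And}, and, for Weil representations and all $v$, to Andersen, Anderson, and Woodall \cite{AAW}. See also Williams \cite{Wil} for powers of the eta multiplier. In \cite{And,AAW} other indices are reached by M\"obius inversion, which produces an alternating combination of Weyl sums. What is new in Theorem~\ref{thm:kloo} is that a single sum, with a symmetric class invariant as its weight, works for all $m$ and $n$.

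\begin{remark}
CM traces of $P_F$ with a fundamental twist are well understood \cite{DJ,BO,Alf}. On the real quadratic side, Bruinier, Funke, and Imamo\=glu \cite{BFI} treated square discriminants in weight $1/2$ by a theta lift. Alfes-Neumann and Schwagenscheidt \cite{AS} obtained harmonic Maass forms of all weights $\kappa\ge3/2$ from cycle integrals of a $\xi$-preimage of $F$, which is itself a harmonic Maass form with no known closed expression. The work closest to ours is that of Li and Zemel \cite{LZ}. They computed the Shintani lift of an arbitrary nearly holomorphic form, which in general is not harmonic, and they showed that the twisted traces of $(j-744)E_2^*$ are the coefficients of mock modular forms of weight $3/2$. That product is the prototype of $G_F$ for $\ell=1$, and their expansion may give another route to our formula for $\ell\geq1$ and squarefree $m$. The theta lifts in these papers allow arbitrary level, whereas we treat only $\SL_2(\Z)$. Our contributions are the integrand $G_F$ for $\kappa\ge5/2$, the formula for arbitrary indices and arbitrary $h$, and its sharpness. Theorem~\ref{thm:sharp} reflects Yang's Shimura correspondence \cite{Yang} between $S_\kappa(\ep^r)$ and newforms of level $N$.
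\end{remark}

As in \cite{DIT,And}, we compare the traces of Poincar\'e series of integral weight with the coefficients of Poincar\'e series of half-integral weight. In Section~\ref{sec:poincare} we show that the relevant spectral derivative becomes nearly holomorphic when it is taken in weight $2k$ rather than weight $0$. Section~\ref{sec:quad} treats the weights $\omega_{m,n}$ and the geodesic integrals. We prove Theorem~\ref{thm:kloo} in Section~\ref{sec:kloo}, and Theorems~\ref{thm:main} and~\ref{thm:sharp} in Section~\ref{sec:proof}.

\section{Poincar\'e series and the forms $G_F$}\label{sec:poincare}

\subsection{Integral weight}
Let $\sL:=-8\pi iy^2\,\partial/\partial\bar\tau$. This derivation lowers the weight by $2$. For $v,j\in\Z$ put
\[
\phi_{v,j}(\tau,s):=(4\pi y)^{s-j}\,{}_1F_1(s-j;2s;-4\pi vy)\,q^{-v}.
\]
For $v\ne0$ this equals $|v|^{-s}(4\pi y)^{-j}M_{-\sgn(v)j,\,s-1/2}(4\pi|v|y)e(-vx)$, where $M$ is the Whittaker function. The group $\Gamma^*$ has one cusp, with stabilizer $\Gamma_\infty=\langle\tau\mapsto\tau+1\rangle$. For $\re s>1$ define
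\[
\F_{v,j}(\tau,s):=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma^*}\psi(\gamma)\,(\phi_{v,j}|_{2j}\gamma)(\tau,s).
\]
Kummer's transformation and the rule $\frac d{du}\left(u^a\,{}_1F_1(a;b;u)\right)=au^{a-1}{}_1F_1(a+1;b;u)$ give
\begin{equation}\label{eq:RL}
\sR\F_{v,j}=(s+j)\F_{v,j+1},\qquad\sL\F_{v,j}=(s-j)\F_{v,j-1}.
\end{equation}
Since $\phi_{v,k}(\tau,k)=q^{-v}$, the $\F_{v,k}(\tau,k)$ are the classical Poincar\'e and Eisenstein series.

For $k=1$ we need the point $s=1$. By Niebur's Fourier expansion \cite{Nie} and Weil's bound, $\F_{v,0}$ continues to a neighborhood of $s=1$, and
\begin{equation}\label{eq:niebur}
\F_{v,0}(\tau,s)=\phi_{v,0}(\tau,s)+b_v(s)y^{1-s}+O(e^{-y})\qquad(y\to\infty),
\end{equation}
locally uniformly in $s$; the expansion may be differentiated. The continuation is holomorphic unless $v=0$ and $\psi=1$, when there is a simple pole whose residue is a nonzero constant. Hence $\F_{v,1}=s^{-1}\sR\F_{v,0}$ is always holomorphic at $s=1$. Its value there is a weakly holomorphic form $q^{-v}+O(q)$, except for $v=0$ and $\psi=1$, when it is Hecke's non-holomorphic Eisenstein series, a nonzero multiple of $E$.

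Given $F\in\sM$, set
\[
\F_j(\tau,s):=\frac1{(2k-1)!}\sum_{v\ge1}c_F(v)v^{s+k-1}\F_{v,j}(\tau,s).
\]

\begin{lemma}\label{lem:G}
There is a constant $c_0$, which is zero unless $k=1$ and $\psi=1$, such that
\[
F=\F_{1-k}(\cdot,k)+c_0,\qquad P_F=(k-1)!\,\F_0(\cdot,k)+c_0.
\]
If $\ell\ge1$, then $G_F-C_k\,\partial_s\F_k(\cdot,s)|_{s=k}$ is a finite linear combination of the $\F_{v,k}(\cdot,k)$, $v\in\Z$.
\end{lemma}

\begin{proof}
For $v\ge1$ we have $\phi_{v,1-k}(\tau,k)=(2k-1)!\,v^{1-2k}q^{-v}+o(1)$. So $F-\F_{1-k}(\cdot,k)$ is harmonic and bounded at the cusps. By \cite[Proposition 3.5]{BF} its shadow is a cusp form orthogonal to all cusp forms. The difference is therefore a holomorphic modular form of weight $2-2k\le0$ and character $\psi$. This gives the first identity, and \eqref{eq:RL} gives the second.

Let $f_i:=\sR^iF/i!$ and $f_{-1}:=0$. By \eqref{eq:RL} we have $f_{2k-2}=\F_{k-1}(\cdot,k)+c_0$ and $\sL f_i=(2k-1-i)f_{i-1}$. The form $E$ has weight $2$ and trivial character on $\Gamma^*$, and $\sL E=1$. Thus
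\[
\sL\left(\frac{E^{j+1}f_{2k-2-j}}{j+1}\right)=E^jf_{2k-2-j}+E^{j+1}f_{2k-3-j},
\]
and the alternating sum telescopes to
\begin{equation}\label{eq:LG}
\sL G_F=C_kf_{2k-2}.
\end{equation}
Differentiating $\sL\F_k=(s-k)\F_{k-1}$ gives $\sL\,\partial_s\F_k|_{s=k}=\F_{k-1}(\cdot,k)$. Hence
\[
G_F-C_k\,\partial_s\F_k|_{s=k}-C_kc_0E
\]
is holomorphic. It grows at most exponentially, so it is weakly holomorphic of weight $2k$ and character $\psi$. For $k\ge2$ such forms are spanned by the $\F_{v,k}(\cdot,k)$. For $k=1$ they lie in the span of the $\F_{v,1}(\cdot,1)$ with $v\geq0$, because $S_2(\Gamma_0(N))=0$ and because their constant term vanishes when $\psi=1$. The term $c_0E$ lies in this span too.
\end{proof}

\subsection{Half-integral weight}
Define
\[
\Lambda(m,n;s):=2\pi|mn|^{-1/4}\sum_{c\ge1}\frac{K(m,n;c)}c\,\mathcal B_{s-1/2}\pfrac{\pi\sqrt{|mn|}}{Nc},
\]
where $\mathcal B$ is the $J$-Bessel function if $mn>0$ and the $I$-Bessel function if $mn<0$. Put $z:=\frac s2+\frac14$ and
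\begin{align*}
\mathsf M_m&:=|m|^{\frac{\ell-1}2}\,y_m^{-\kappa/2}\,\frac{M_{\sgn(m)\kappa/2,\,z-1/2}(y_m)}{\Gamma(2z)}\,e\pfrac{mx}{4N},\\
\mathsf W_n&:=|n|^{\frac\ell2}\,y_n^{-\kappa/2}\,\frac{W_{\sgn(n)\kappa/2,\,z-1/2}(y_n)}{\Gamma(z+\sgn(n)\kappa/2)}\,e\pfrac{nx}{4N}.
\end{align*}
The Poincar\'e series of weight $\kappa$ and multiplier $\ep^r$ with seed $\sigma\mathsf M_m$ converges for $\re s>3/2$. It has Laplace eigenvalue $(z-\frac\kappa2)(1-\frac\kappa2-z)$, which vanishes at $s=k$, and Fourier expansion
\begin{equation}\label{eq:Pm}
\PP_m(\tau,s)=\sigma\mathsf M_m+\sum_n\Lambda(m,n;s)\mathsf W_n.
\end{equation}
This is the standard expansion of \cite[\S3]{Fay} and \cite[Proposition 8]{AA}, rewritten using $i^{-\kappa}e(r/8)=\sigma$. By the theory of the resolvent \cite[\S3]{Fay}, the series and its expansion continue meromorphically to $s=1$. There is at most a simple pole there, and the residue is a square-integrable harmonic form.

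We also note that $\xi h$ is a nonzero constant times
\begin{equation}\label{eq:shadow}
\sigma\sum_{m>0}\overline{a_h(m)}\,m^{-\frac\ell2}q^{-\frac m{4N}}-\sum_{n<0}\overline{p_h(n)}\,|n|^{\frac{1-\ell}2}q^{\frac{|n|}{4N}}.
\end{equation}
If $a_h=0$, then Stokes' theorem shows that $\xi h$ has norm zero, so $h$ is a holomorphic cusp form. This applies in particular to the residues above. For any $h$, the product of $\xi h$ with an element of $S_\kappa(\ep^r)$ has weight $2$ on $\SL_2(\Z)$, so its constant term is zero. As $S_\kappa(\ep^r)$ has a basis with real coefficients, we obtain
\begin{equation}\label{eq:pairing}
\sum_{m>0}a_h(m)f(m)=0\qquad\text{for every cuspidal }f.
\end{equation}

\section{Binary quadratic forms and the weights $\omega_{m,n}$}\label{sec:quad}

\subsection{The weights}
Let $\delta:=\pfrac{-4}\rho$, so that $n^*=\delta n$ for every index. The congruence $r\equiv2\ell+1\pmod 4$ says that
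\begin{equation}\label{eq:parity}
\delta\,\theta(-1)=(-1)^\ell.
\end{equation}
The group $\Gamma^*$ acts on $\sQ_{mn}$ by $\gamma Q:=\det(\gamma)\,Q\circ\gamma^{-1}$, compatibly with its action on CM points and oriented geodesics. The subgroup $\Gamma$ preserves $b\bmod2N$. The involution $W_2$ changes the sign of $b$ modulo $4$ only, and $W_3$ changes it modulo $3$ only (see \cite[\S I.1]{GKZ}). Since $mn\equiv1\pmod{4N}$, we have $(b,N)=1$. It follows that $\Gamma\backslash\sQ_{mn}^{(1)}=\Gamma^*\backslash\sQ_{mn}$, and that stabilizers in $\Gamma^*$ lie in $\Gamma$. The stabilizers are trivial if $mn$ is negative or a square.

Below, $(\cdot,\cdot)_p$ is the Hilbert symbol. For $p\nmid m$, including $p=2$, we have $(m^*,x)_p=\pfrac{m^*}p^{\ord_px}$.

\begin{lemma}\label{lem:chi}
The value \eqref{eq:chi} is well defined, symmetric in $m$ and $n$, and invariant under $\mathrm{GL}_2(\Z)$-substitutions. It has the following properties.
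\begin{enumerate}
\item If $(a,b,c,m,n)=1$ and $a>0$, then $\chi_{m,n}([a,b,c])=\prod_{p\mid a}\chi_p$, where
\[
\chi_p=\begin{cases}(m^*,a)_p&\text{if }p\nmid m,\\(n^*,a)_p&\text{if }p\nmid n,\\(m^*,ac)_p=(n^*,ac)_p&\text{if }p\mid(m,n).\end{cases}
\]
\item Replacing $Q\in\sQ_{mn}$ by $\gamma Q$, $\gamma\in\Gamma^*$, multiplies $\theta(b)\omega_{m,n}(Q)$ by $\psi(\gamma)$. If $m,n>0$, replacing $Q$ by $-Q$ multiplies it by $(-1)^\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $(a,b,c,m,n)=1$. Consider
\begin{equation}\label{eq:hilbert}
X(Q):=\prod_{p\mid m,\ p\nmid n}(mn,x_p)_p\prod_{p\mid(m,n)}(m^*,x_p)_p,
\end{equation}
where $x_p$ is a nonzero value of $Q$, chosen prime to $p$ in the second product. The first product does not depend on the choices, because a quotient of two values of $Q$ is a norm from $\Q(\sqrt{mn})$. Neither does the second, because for those $p$ the form $Q$ is congruent modulo $p$ to a unit times the square of a linear form. So $X$ is $\mathrm{GL}_2(\Z)$-invariant.

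The definition of $\chi_p$ is consistent. Indeed, if $p\mid a$ and $p\nmid mn$, then $mn$ is a square in $\Z_p$. If $p\mid(a,m,n)$, then $p\mid b$ and $p\nmid c$, and $4ac=b^2-mn$ is a norm from $\Q(\sqrt{mn})$. For $a>0$, the product formula for $(m^*,a)_p$ gives
\[
\prod_{p\mid a}\chi_p=\prod_{p\mid m}(m^*,a)_p\prod_{p\mid m,\ p\nmid n}(n^*,a)_p\prod_{p\mid(a,m,n)}(m^*,ac)_p.
\]
This is $X(Q)$, computed with $x_p=c$ for $p\mid(a,m,n)$ and $x_p=a$ otherwise. Passing to an equivalent form with $a=x_1x_2$ shows that \eqref{eq:chi} equals $X(Q)$. This proves the first assertions and (1).

Replacing $Q$ by $W_dQ$ multiplies \eqref{eq:hilbert} by $\prod_{p\mid m}(m^*,d)_p=\pfrac{\rho^*}d$, and multiplies $\theta(b)$ by $\mu(d)$. Replacing $Q$ by $-Q$ multiplies \eqref{eq:hilbert} by $\prod_{p\mid m}(m^*,-1)_p=\sgn m^*$. Together with \eqref{eq:parity} this proves (2).
\end{proof}

For coprime $m$ and $n$, the right side of \eqref{eq:chi} is the function $\epsilon$ of Gross and Zagier \cite{GZ}. The next lemma will account for the vertical geodesics.

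\begin{lemma}\label{lem:vertical}
Suppose that $m,n>0$ and $mn=b^2$ with $b>0$. Put
\[
\Sigma_v:=\sum_{c\bmod b}\omega_{m,n}([0,b,c])\,e(vc/b).
\]
Then $\Sigma_{-v}=\delta\Sigma_v$. We have $\Sigma_0=b$ if $m$ and $n$ are squares, and $\Sigma_0=0$ otherwise. For $v\ge1$,
\[
\lambda\,i^\ell\,\theta(b)\,\Sigma_v=\sigma\,b\,m^{-1/2}\,T_v\one_m(n).
\]
\end{lemma}

\begin{proof}
Write $m=m_0f_1^2$ and $n=m_0f_2^2$ with $m_0$ squarefree, and let $f:=(f_1,f_2)$. Let $X_t$ be the Dirichlet character $\pfrac{m_0^*t^2}\cdot$ modulo $m_0t^2$, extended by zero to non-integers. Since $(b,m,n)=m_0f^2$, formula \eqref{eq:hilbert} and M\"obius inversion give
\[
\omega_{m,n}([0,b,c])=\Theta(c):=\sum_{j\mid f}jX_{f/j}(c/j^2)=\sum_{jul=f}j\,\mu(u)X_1(u)X_1(c/uj^2).
\]
The character $X_1$ is primitive, with Gauss sum $\sqrt{m_0^*}$. So for $jul=f$,
\[
\sum_{c\bmod m_0f^2}X_1(c/uj^2)\,e(cx/m_0f^2)=ul^2\sqrt{m_0^*}\,X_1(x/ul^2).
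\]
Exchanging $j$ and $l$, we see that the Fourier transform of $\Theta$ modulo $m_0f^2$ is $f\sqrt{m_0^*}\,\Theta$. As $b=m_0f_1f_2$, it follows that
\[
\Sigma_v=\frac{f_1f_2}f\sqrt{m_0^*}\;\Theta\pfrac{vf^2}{f_1f_2}=f_1f_2\sqrt{m_0^*}\,\sum_{t\mid f}\frac1tX_t\pfrac{vt^2}{f_1f_2}.
\]
This gives the claims about $\Sigma_{-v}$ and $\Sigma_0$. The terms of \eqref{eq:hecke} that contribute to $T_v\one_m(n)$ have $d=f_1/t$ and $g=f_2/t$ with $t\mid f$. Hence $T_v\one_m(n)$ is $f_1\theta(f_1f_2)$ times the same sum over $t$. It remains to see that $\lambda i^\ell\theta(\rho)\sqrt\delta=\sigma$. This follows from $\lambda\theta(\rho)\sqrt\delta=e((1-r)/8)$, which one checks in the four classes of $r$ modulo $8$.
\end{proof}

\subsection{Integrals along geodesics}
If $Q$ has square discriminant, we cut $S_Q$ at a point and move each end to $\infty$ by an element of $\Gamma^*$. This leaves two integrals of the form $\int_Y^\infty f(y)\,dy$, which we regularize in the manner of \cite{BFI,BDE}. Continue $\int_Y^\infty f(y)e^{-wy}dy$ from large $\re w$ to the two quadrants $\re w>0$, $\pm\im w>0$. In each quadrant let $w\to0$, discarding finitely many terms $cw^{-\alpha}$ with $\re\alpha>0$. The regularized integral is the mean of the two limits.

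This procedure is linear, does not depend on the cut, is compatible with rescaling $y$, and gives the usual value to absolutely convergent integrals. It gives $\int_0^\infty y^{s-1}dy=0$ for $\re s>0$. It applies to $y^je^{\alpha y}$ for all $j\in\Z$ and real $\alpha$, except for the function $1/y$. Therefore it applies to $G_Fy^{\ell-1}$. Indeed, for $\ell\geq1$ the zeroth Fourier coefficient of $G_F$ has the form $c+c'y^{1-2k}$ by \eqref{eq:LG}, with $c'=0$ if $\ell=1$. For $\ell\leq0$ it is constant, and it is zero if $\ell=0$.

The first formula below is \cite[Lemma 9]{DIT} when $j=0$; see also \cite{ILT} for higher weights.

\begin{lemma}\label{lem:integrals}
Let $j\in\Z$, $\re s>0$, $t>0$ and $M:=M_{-j,s-1/2}$. Put
\[
A_j(s):=\frac{(-1)^j\,2^{1-s}\pi\,\Gamma(2s)}{\Gamma\left(\frac{s+1+j}2\right)\Gamma\left(\frac{s+1-j}2\right)}.
\]
Then
\begin{align}
\int_0^\pi M(2t\sin\varphi)\,e^{-it\cos\varphi}(ie^{i\varphi})^j\frac{d\varphi}{\sin\varphi}&=A_j(s)\sqrt{2\pi t}\,J_{s-1/2}(t),\label{eq:arc}\\
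\int_0^\infty M(u)\frac{du}u&=A_j(s)\cos\frac{\pi(s-j)}2.\label{eq:line}
\end{align}
The regularization in \eqref{eq:line} commutes with differentiation in $s$.
\end{lemma}

\begin{proof}
Let $f(t,\varphi)$ be the integrand in \eqref{eq:arc}. Whittaker's equation $M''=(\frac14+\frac ju+\frac{s(s-1)}{u^2})M$ gives
\[
\partial_t^2f+\left(1-\frac{s(s-1)}{t^2}\right)f=-\frac{2i}t\,\partial_\varphi(f\sin\varphi).
\]
The right side integrates to zero. The integral of $f$ is $t^s$ times an entire function of $t$, so it is a multiple of $\sqrt t\,J_{s-1/2}(t)$. Its leading coefficient is
\[
2^s\int_0^\pi(\sin\varphi)^{s-1}(ie^{i\varphi})^jd\varphi=\frac{(-1)^j\,2\pi\,\Gamma(s)}{\Gamma\left(\frac{s+1+j}2\right)\Gamma\left(\frac{s+1-j}2\right)},
\]
and the duplication formula yields \eqref{eq:arc}.

For $\re w>\frac12$, termwise integration and Euler's integral give
\[
\int_0^\infty M(u)e^{-wu}\frac{du}u=\frac{\Gamma(2s)}{\Gamma(s)}\left(w+\tfrac12\right)^{-s}\int_0^1(x-x^2)^{s-1}\left(1-\frac x{w+1/2}\right)^{-s-j}dx.
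\]
By deforming the path, the right side continues to a neighborhood of $w=0$ from above and from below, holomorphically in $w$, $s$, and complex $j$. When $\re(s+j)<1$ we may put $w=0$ in the integral. Substituting for $1-2x$, we find that the mean of the two values is
\[
2^{-s}\,\Gamma(2s)\left(1+\cos\pi(s+j)\right)\frac{\Gamma\left(\frac{1-s-j}2\right)}{\Gamma\left(\frac{s+1-j}2\right)}.
\]
This persists for all $j$ by continuation, and the reflection formula gives \eqref{eq:line}.
\end{proof}

\section{Kloosterman sums and the proof of Theorem \ref{thm:kloo}}\label{sec:kloo}

Like Kohnen \cite{Koh}, we take a finite Fourier transform, and as in \cite{GKZ,AAW} we reduce the result to counting solutions of a quadratic congruence. The new step is the recursion in Lemma~\ref{lem:local}.

Fix $c$. Choose $t>0$ with $t\equiv\rho\pmod{4N}$ and with $t^*\equiv1\pmod p$ for every prime $p\mid c$ not dividing $N$. For a triple $B=(m,b,n)$ with $(b,N)=1$, the polynomial
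\[
\Phi(x,y):=\frac{ny^2-2by+m-t(tb+2Nx-y)^2}{4N}
\]
has integer coefficients, and its quadratic part has discriminant $tn$. Put
\[
U(m,b,n;c):=\pfrac{t^*}c\frac1{c^2}\sum_{\substack{a\bmod c\\(a,c)=1}}\ \sum_{x,y\bmod c}e\pfrac{a\Phi(x,y)}c.
\]

\begin{lemma}\label{lem:fourier}
For every integer $y$ we have
\[
\sqrt{\frac{2N}c}\,\theta(y)K(m,ny^2;c)=\lambda\pfrac{\rho^*}N\sum_{b\bmod2Nc}\theta(b)\,U(m,b,n;c)\,e\pfrac{by}{2Nc},
\]
where the left side is zero if $\theta(y)=0$.
\end{lemma}

\begin{proof}
The function $\eta^{6/N}$ is the unary theta series attached to $\theta$. For $c>0$, the transformation law of theta series \cite[Proposition 1.6]{Shi} therefore gives
\[
\theta(y)\,\ep(\gamma)^{6/N}\sum_{j\bmod2Nc}e\pfrac{j^2}{4Nc}=\sum_{j\bmod2Nc}\theta(j)\,e\pfrac{aj^2-2jy+dy^2}{4Nc};
\]
the Gauss sum on the left equals $e(1/8)\sqrt{2Nc}$. Apply the automorphism that raises $4Nc$-th roots of unity to the power $-t$. It sends $\ep(\gamma)^{6/N}$ to $\ep(\gamma)^{-r}$ and the Gauss sum to $\pfrac{t^*}{Nc}e(-\delta/8)\sqrt{2Nc}$. Hence, with $C$ depending only on $r$,
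\[
\frac{\theta(y)K(m,ny^2;c)}{\sqrt c}=\frac Cc\pfrac{t^*}c\sum_{ad\equiv1\,(c)}\ \sum_{j\bmod2Nc}\theta(j)\,e\pfrac{a(m-tj^2)+2tjy+d(n-t)y^2}{4Nc}.
\]
The right side has period $2Nc$ in $y$. Multiply it by $e(-by/2Nc)$ and average over $y$. The shift $y\mapsto y+c$ shows that only the terms $j=tb+2Nx$ survive, and in those the average may be taken modulo $c$. After the substitution $y\mapsto ay$ we obtain $C\theta(\rho)\theta(b)U(m,b,n;c)$. This proves the lemma up to a factor depending only on $r$. That factor is fixed by the case $c=y=1$, in which $K=U=1$ and $\sum_b\theta(b)e(b/2N)$ is $\sqrt{12}$ or $2i$.
\end{proof}

By the Chinese remainder theorem, $U(m,b,n;c)$ is the product over $p^j\,\|\,c$ of the coefficient of $X^j$ in a local series $\sU_B(X)$, which we now describe. Fix $p$ and put
\[
\nu:=\ord_p\frac{b^2-mn}{4N},\qquad\alpha:=\ord_p\gcd(m,b,n),\qquad H:=(n^*,b^2-mn)_p.
\]
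If $\nu=\infty$, terms containing $X^\nu$ are read as zero.

Suppose that $p\nmid n$. A translation turns $\Phi$ into the sum of $(mn-b^2)/4Nn$ and a binary form of unit discriminant $tn$. The Gauss sums of this form modulo $p^j$ equal $\pfrac{tn}p^jp^j$. Evaluating the Ramanujan sum over $a$, we find that
\begin{equation}\label{eq:U-unit}
\sU_B=\left(1-\pfrac{n^*}p\frac Xp\right)\sum_{j=0}^\nu\pfrac{n^*}p^jX^j\qquad(p\nmid n).
\end{equation}
This covers all $p\mid N$. If $p\nmid N$ then $t^*$ is a square in $\Z_p$, and summing over $a$ first gives
\begin{equation}\label{eq:U-vol}
\sU_B=(1-X)\sum_{j\ge0}V_jX^j,\qquad V_j:=p^j\operatorname{vol}\left\{(x,y)\in\Z_p^2:x^2\equiv R(y)\bmod p^j\right\},
\end{equation}
where $R(y):=n^*y^2-2by+m^*$. In particular $\sU_B$ does not depend on $t$, and it is unchanged by $(b,n)\mapsto(b/g,n/g^2)$ when $p\nmid g$.

The weights factor in the same way. If $\alpha=0<\nu$, let $\zeta$ be whichever of $\pfrac{m^*}p$, $\pfrac{n^*}p$ is nonzero; they agree if both are. Define
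\[
\Omega_B(X):=\begin{cases}\sum_{j=0}^\nu\zeta^jX^j&\text{if }\alpha=0,\\1+HX^\nu&\text{if }\alpha=1,\\1+HX^\nu+pX^2\,\Omega_{B/p^2}(X)&\text{if }\alpha\ge2.\end{cases}
\]
(These polynomials are modeled on Kitaoka's formula \cite{Kit} for the Siegel series of a ternary form.) We claim that
\begin{equation}\label{eq:omega-local}
\pfrac{\rho^*}N\omega_{m,n}\left(\left[Nc,b,\tfrac{b^2-mn}{4Nc}\right]\right)=\prod_{p^j\|c}\left(\text{coefficient of $X^j$ in }\Omega_B\right),
\end{equation}
where the left side is zero if the form is not integral. Indeed, for $j\le\nu$ the greatest common divisor in the definition of $\omega_{m,n}$ has $p$-adic order $i=\min(j,\nu-j,\alpha)$. Passing from $(B,j)$ to $(B/p^2,j-2)$ lowers $i$ by $2$. So the coefficient is zero for odd $i$, and for even $i$ it is $p^{i/2}$ times the local factor from Lemma~\ref{lem:chi}(1). The factor $N$ in the first entry of the form contributes $\pfrac{\rho^*}N$.

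\begin{lemma}\label{lem:local}
Let $B':=(m,b/p,n/p^2)$, and put $\Omega_{B'}:=0$ if $B'$ is not integral. Then
\[
\sU_B=\left(1-\pfrac{n^*}p\frac Xp\right)\Omega_B-X^2\,\Omega_{B'}.
\]
\end{lemma}

\begin{proof}
For $p\nmid n$ this is \eqref{eq:U-unit}. Suppose that $p\mid n$. We use \eqref{eq:U-vol} to show that $\sU_B=\Omega_B-X^2\Omega_{B'}$. The triples $B'$ and $B/p^2$ have the same $H$ as $B$, with $\nu$ lowered by $2$ and $4$, respectively.

\emph{Case 1: $p\nmid b$.} Then $R$ is an isometry of $\Z_p$, so $V_j=1$ for all $j$. Since $\nu=0$, both sides are $1$.

\emph{Case 2: $p\mid b$ and $p\nmid m$.} Then $R(y)\equiv m^*\pmod p$, so $V_j=1+\zeta$ for $j\ge1$ and $\sU_B=1+\zeta X$. If $p\,\|\,n$ then $\nu=1$ and $\Omega_{B'}=0$. Otherwise $\Omega_{B'}=\sum_{j\le\nu-2}\zeta^jX^j$. The identity holds either way.

\emph{Case 3: $\alpha=1$ and $p\,\|\,n$.} After a translation the congruence reads $x^2-n^*y^2\equiv u$, where $u=(mn-b^2)/n^*$ has order $\nu-1$. The left side is the norm form of a ramified quadratic extension, and it carries Haar measure to twice Haar measure on the norms in $\Z_p$. So $V_j=1$ for $j<\nu$, and $V_j=1+(n^*,u)_p=1+H$ for $j\ge\nu$. Thus $\sU_B=1+HX^\nu=\Omega_B$, while $\Omega_{B'}=0$.

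\emph{Case 4: $\alpha=1$, $p^2\mid n$ and $p\,\|\,b$.} Now $R/p$ is an isometry, so $V_j=1$ and $\sU_B=1$. On the other side $\nu=2$, $H=1$ and $\Omega_{B'}=1$.

\emph{Case 5: $\alpha=1$, $p^2\mid n$ and $p^2\mid b$.} Every $R(y)$ has order $1$, so $V_0=V_1=1$ and $V_j=0$ for $j\geq2$. Thus $\sU_B=1-X^2$, and we need $\Omega_{B'}=1+HX^{\nu-2}$. This is the definition if $p^3\mid n$. If $p^2\,\|\,n$, it holds because $\nu=3$ and $H=\pfrac{n^*/p^2}p$.

\emph{Case 6: $\alpha\ge2$.} Here $V_0=V_1=1$, and writing $x=px_1$ gives $V_j(B)=pV_{j-2}(B/p^2)$ for $j\ge2$. Hence $\sU_B=1-X^2+pX^2\sU_{B/p^2}$. By induction on $\alpha$, the lemma is equivalent to
\[
\Omega_{B'}=1+HX^{\nu-2}+\zeta'X\,\Omega_{B/p^2}+pX^2\,\Omega_{(B/p^2)'},\qquad\zeta':=\pfrac{n^*/p^2}p.
\]
If $p^3\mid n$, then $\zeta'=0$ and this is the definition of $\Omega_{B'}$. If $p^2\,\|\,n$, then the last term vanishes and $H=\zeta'^{\,\nu}$, so both sides equal $\sum_{j\le\nu-2}(\zeta'X)^j$.
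\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kloo}]
Iterating Lemma~\ref{lem:local} gives
\[
\Omega_B=\sum_{p^i\mid b,\ p^{2i}\mid n}X^{2i}\left(1-\pfrac{n^*/p^{2i}}p\frac Xp\right)^{-1}\sU_{(m,\,b/p^i,\,n/p^{2i})}.
\]
Thus the left side of \eqref{eq:omega-local} equals
\[
\sum_{\substack{g^2uc_1=c\\g\mid b,\ g^2\mid n}}\frac1u\pfrac{n^*/g^2}uU(m,b/g,n/g^2;c_1).
\]
Insert this in the definition of $S_v$ and write $b=gb_1$, where $b_1$ runs modulo $2Nc_1gu$. The function $\theta(b_1)U(m,b_1,n/g^2;c_1)$ has period $2Nc_1$. So the sum over $b_1$ vanishes unless $v=dgu$ for an integer $d$, and then it is $gu$ times the sum in Lemma~\ref{lem:fourier} with $y=d$. This gives the stated formula for $v\ge1$. For $v=0$ every term contains the factor $\theta(0)=0$.
\end{proof}

The substitution $b\mapsto-b$ shows that $S_{-v}=\theta(-1)S_v$. Theorem~\ref{thm:kloo} now implies that $K(m,n;c)$ is real, symmetric in $m$ and $n$, and $O_{m,n,\epsilon}(c^{1/2+\epsilon})$. In particular $\Lambda(m,n;s)$ is symmetric and converges absolutely for $\re s>1$.

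\section{Proofs of Theorems \ref{thm:main} and \ref{thm:sharp}}\label{sec:proof}

For $m,n>0$ put
\[
Z(m,n;s):=\Lambda(m,n;s)+\sigma\,m^{-1/2}\,\one_m(n)\cos\frac{\pi(s-\ell)}2.
\]
At $s=k$ the cosine vanishes if $\ell\le0$. If $\ell\ge1$ it equals $1$ there and has derivative zero. Hecke operators will always act on the variable $n$.

\begin{proposition}\label{prop:unfold}
Let $\re s>1$ and $v\ge1$. Then
\begin{align}
\tr_{m,n}\F_{v,0}(\cdot,s)&=\frac{\Gamma(2s)}{\Gamma(s)}\,v^{-s}\,T_v\Lambda(m,n;s)&&\text{if }mn<0,\label{eq:cm}\\
\tr_{m,n}\F_{v,\ell}(\cdot,s)&=2(4\pi)^{-\ell}A_\ell(s)\,v^{-s}\,T_vZ(m,n;s)&&\text{if }m,n>0.\label{eq:geo}
\end{align}
Both traces vanish for $v=0$. The second is multiplied by $\theta(-1)$ when $v$ is replaced by $-v$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:chi}(2), each trace is a sum over $\Gamma^*\backslash\sQ_{mn}$ with weights $\lambda\theta(b)\omega_{m,n}(Q)$. Unfolding turns it into the corresponding sum over $\Gamma_\infty\backslash\sQ_{mn}$, with $\phi$ in place of $\F$ and $S_Q$ in place of $C_Q$. For each $a\ne0$ there are $O(|a|^\epsilon)$ classes $[a,b,*]$, and each contributes $O(|a|^{-\re s})$, even with absolute values inside the integral. Classes with $a=0$ occur only if $mn$ is a square. They are finite in number, and they are the only terms that need regularization. This justifies the unfolding. Together with Lemma~\ref{lem:integrals}, it also shows that the trace commutes with $\partial_s$.

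The classes with $a>0$ are the $[Nc,b,*]$ with $c\geq1$ and $b$ modulo $2Nc$. Let $v\ge1$ and $t:=\pi v\sqrt{|mn|}/Nc$. If $v=dgu$ and $c=g^2uc_1$, then $t=\pi\sqrt{|mnd^2/g^2|}/Nc_1$. So Theorem~\ref{thm:kloo} gives
\begin{equation}\label{eq:sum}
\sum_{c\ge1}S_v(m,n;c)\sqrt{2\pi t}\;\mathcal B_{s-1/2}(t)=\sqrt{|mn|}\;T_v\Lambda(m,n;s).
\end{equation}
If $mn<0$, then $\phi_{v,0}(\tau_Q,s)=v^{-s}M_{0,s-1/2}(2t)e(bv/2Nc)$. Since
\[
M_{0,s-1/2}(2t)=\frac{\Gamma(2s)}{\Gamma(s)}\sqrt{2\pi t}\,I_{s-1/2}(t),
\]
equation \eqref{eq:cm} follows from \eqref{eq:sum}.

Let $m,n>0$ and $D:=mn$. The geodesics $S_Q$ and $S_{-Q}$ have opposite orientations, so $Q$ and $-Q$ contribute equally by Lemma~\ref{lem:chi}(2). For $a=Nc>0$ write $\tau=(-b+\sqrt De^{i\varphi})/2a$ with $0<\varphi<\pi$. Then
\[
Q(\tau,1)^{\ell-1}d\tau=D^{\frac{\ell-1}2}(iye^{i\varphi})^\ell\frac{d\varphi}{\sin\varphi},
\]
and \eqref{eq:arc} gives
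\[
\int_{S_Q}\phi_{v,\ell}\,Q(\tau,1)^{\ell-1}d\tau=D^{\frac{\ell-1}2}(4\pi)^{-\ell}v^{-s}e\pfrac{bv}{2Nc}A_\ell(s)\sqrt{2\pi t}\,J_{s-1/2}(t).
\]
By \eqref{eq:sum}, these terms produce the part $\Lambda$ of $Z$ in \eqref{eq:geo}. For $Q=[0,b,c]$ with $b=\sqrt D$ we have $\tau=-c/b+iy$, and by \eqref{eq:line} the integral is
\[
i^\ell b^{\ell-1}(4\pi)^{-\ell}v^{-s}e(vc/b)A_\ell(s)\cos\frac{\pi(s-\ell)}2.
\]
By Lemma~\ref{lem:vertical}, these terms produce the rest of $Z$.

Replacing $v$ by $-v$ and $\varphi$ by $\pi-\varphi$ leads to Lemma~\ref{lem:integrals} with $j=-\ell$, and $A_{-\ell}=A_\ell$. The semicircles then acquire the factor $\theta(-1)$. The vertical lines acquire $\delta(-1)^\ell$, which is the same by \eqref{eq:parity}. Finally, let $v=0$. The value or integral of $\phi$ attached to $[Nc,b,*]$ does not depend on $b$, and $S_0=0$. The vertical lines contribute multiples of $\int_0^\infty y^{s-1}dy=0$.
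\end{proof}

Fix $h\in H_\kappa(\ep^r)$. For $n>0$ write
\[
Z_h(n;s):=\sum_{m>0}a_h(m)Z(m,n;s),\qquad\sT_nf:=\sum_{m>0}a_h(m)\tr_{m,n}f.
\]

\subsection{Continuation to $s=1$}\label{sec:cont}
In this subsection $k=1$. Let $\vartheta(n):=\theta(\sqrt{n^*})$ if $n^*$ is a square, and $\vartheta(n):=0$ otherwise. The only cusp forms of weight $1/2$ or $3/2$ on $\SL_2(\Z)$ are the multiples of $\eta$ and $\eta^3$. Hence the cuspidal functions are the multiples of $\vartheta$, and $\vartheta\ne0$ exactly when $\rho^*\equiv1\pmod{4N}$.

Suppose that $mn<0$. Equation \eqref{eq:cm} with $v=1$ continues $\Lambda(m,n;s)$ holomorphically to $s=1$, and \eqref{eq:cm} then holds there for all $v\geq1$. If $\psi=1$, taking the residue in the case $v=0$ shows that constants have trace zero.

Suppose that $m,n>0$. Define $\tr^\circ_{m,n}f$ like $\tr_{m,n}f$, but delete the zeroth Fourier coefficient $f_0(y)$ of $f$ on the part $y\ge1$ of each end that has been moved to $\infty$. These ends correspond to the forms $\pm[0,b,c]$ with $b=\sqrt{mn}$ and $c$ modulo $b$. By the value of $\Sigma_0$,
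\begin{equation}\label{eq:circ}
\tr_{m,n}f=\tr^\circ_{m,n}f+2\lambda i^\ell\,\vartheta(m)\vartheta(n)\int_1^\infty f_0(y)y^{\ell-1}dy
\end{equation}
whenever both terms on the right are defined. By \eqref{eq:niebur} and Lemma~\ref{lem:integrals}, the function $\tr^\circ_{m,n}\F_{v,\ell}(\cdot,s)$ continues to $s=1$ along with $\F_{v,\ell}$, and $\tr^\circ$ commutes with taking Laurent coefficients.

For $f=\F_{1,\ell}$, the integral in \eqref{eq:circ} is $b_1(s)/(s-1)$ if $\ell=0$ and $-b_1(s)/4\pi s$ if $\ell=1$. Since $A_\ell(1)\ne0$, equation \eqref{eq:geo} shows that $Z(m,n;s)$ is holomorphic at $s=1$ if $\ell=1$. If $\ell=0$, its polar part is a multiple of $\vartheta(m)\vartheta(n)/(s-1)$. In both cases $Z_h(n;s)$ is holomorphic at $s=1$, by \eqref{eq:pairing}.

By \eqref{eq:pairing} and \eqref{eq:circ}, we may replace $\tr$ by $\tr^\circ$ in the definition of $\sT_n$, and we do so. The formulas for $\sT_n\F_{v,\ell}$, $v\in\Z$, given by Proposition~\ref{prop:unfold} then hold near $s=1$. If $\ell=0$ and $\psi=1$, the residue in the case $v=0$ shows that $\sT_n$ annihilates constants.

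\subsection{The coefficients of $h$}
Now let $k\geq1$ be arbitrary. The next proposition extends \cite[Proposition 11]{AA}, and we follow the method used there.

\begin{proposition}\label{prop:coeff}
Up to a cuspidal function of $n$, we have
\[
p_h(n)=\sum_{m:\ mn<0}a_h(m)\Lambda(m,n;k)+\begin{cases}0&\text{if }n<0,\\Z_h(n;k)&\text{if }n>0,\ \ell\le0,\\(-1)^k\frac2\pi\,\partial_sZ_h(n;s)|_{s=k}&\text{if }n>0,\ \ell\ge1.\end{cases}
\]
Moreover, if $\ell\ge1$ then $Z_h(n;k)=0$ for all $n>0$.
\end{proposition}

\begin{proof}
Let $\PP_\pm:=\sum_{\pm m>0}a_h(m)\PP_m$. Both are holomorphic at $s=k$, and so is every $\PP_m$ if $\ell\ge1$. For $k=1$ this is because the residues are holomorphic cusp forms, whose coefficients vanish by Section~\ref{sec:cont}. We use the evaluations
\begin{gather*}
t^{-\frac\kappa2}W_{\frac\kappa2,\pm\frac{\kappa-1}2}(t)=e^{-\frac t2},\qquad t^{-\frac\kappa2}W_{-\frac\kappa2,\pm\frac{\kappa-1}2}(t)=\Gamma(1-\kappa)\beta(t)e^{\frac t2},\\
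t^{-\frac\kappa2}M_{\pm\frac\kappa2,\frac{\kappa-1}2}(t)=e^{\mp\frac t2},\qquad t^{-\frac\kappa2}M_{\frac\kappa2,\frac{1-\kappa}2}(t)=\Gamma(2-\kappa)\tilde\beta(t)e^{-\frac t2},\\
t^{-\frac\kappa2}M_{-\frac\kappa2,\frac{1-\kappa}2}(t)=\Gamma(2-\kappa)(1-\beta(t))e^{\frac t2}.
\end{gather*}
At $s=k$ we have $z=1-\kappa/2$ if $\ell\le0$, and $z=\kappa/2$ if $\ell\ge1$.

Let $h_-:=\PP_-(\cdot,k)$ if $\ell\le0$, and $h_-:=\Gamma(\kappa)\PP_-(\cdot,k)$ if $\ell\ge1$. By \eqref{eq:Pm}, the growing terms of $h_-$ are those of $h$ with $m<0$, and $p_{h_-}(n)=\sum_{m<0}a_h(m)\Lambda(m,n;k)$ for $n>0$. By \eqref{eq:shadow} its shadow is a cusp form, so the restriction of $p_{h_-}$ to $n<0$ is cuspidal. It remains to construct a harmonic form $h_+$ whose growing terms are those of $h$ with $m>0$, and whose coefficients are the remaining terms in the proposition. Then $h-h_--h_+$ is a cusp form and we are done. If $\ell\le0$, the form $h_+:=\PP_+(\cdot,k)$ has these properties.

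Let $\ell\ge1$. At $s=k$ we have $\mathsf W_n=0$ for $n<0$, so for $m>0$
\begin{equation}\label{eq:cusp}
\Gamma(\kappa)\PP_m(\tau,k)=\sum_{n>0}Z(m,n;k)\,n^{\frac\ell2}q^{\frac n{4N}}\in S_\kappa(\ep^r).
\end{equation}
Since $Z$ is symmetric, \eqref{eq:pairing} gives $Z_h(n;k)=0$. Thus $\PP_+(\cdot,k)=0$, and so
\[
h_+:=\frac2{\Gamma(1-\kappa)}\,\partial_s\PP_+(\cdot,s)\big|_{s=k}
\]
is harmonic. The derivative of $1/\Gamma(z-\kappa/2)$ at $s=k$ is $1/2$, so $p_{h_+}(n)=\sum_{m>0}a_h(m)\Lambda(m,n;k)$ for $n<0$. For $n>0$, the $n$-th Fourier term of $\PP_+$ is
\[
Z_h(n;s)\mathsf W_n+\sigma a_h(n)\left(\mathsf M_n-n^{-1/2}\mathsf W_n\right)+O\left((s-k)^2\right).
\]
Because $\Gamma(\kappa)\Gamma(1-\kappa)=(-1)^k\pi$, the first summand contributes the stated value of $p_{h_+}(n)$. For the second we use the connection formula
\[
\frac{W_{\kappa/2,\,z-1/2}}{\Gamma(z+\kappa/2)}=\frac{\sin\pi(z+\kappa/2)}{\sin2\pi z}\,\frac{M_{\kappa/2,\,z-1/2}}{\Gamma(2z)}+\frac{\Gamma(2z-1)\,M_{\kappa/2,\,1/2-z}}{\Gamma(z-\kappa/2)\Gamma(z+\kappa/2)}.
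\]
As $\kappa$ is half an odd integer, the quotient of sines is $1+O((s-k)^2)$. Hence
\[
\partial_s\left(\mathsf M_n-n^{-1/2}\mathsf W_n\right)\big|_{s=k}=\tfrac12\Gamma(1-\kappa)\,n^{\frac{\ell-1}2}\tilde\beta(y_n)q^{\frac n{4N}},
\]
so the second summand contributes exactly the required growing term.
\end{proof}

\subsection{Hecke operators}
The substitution $(\ell,r,n)\mapsto(1-\ell,-r,-n)$ preserves $\sM$, the operators $T_v$, and the cuspidal functions. In statements about these objects alone we may therefore assume that $\ell=k$. We write $S_{2k}(\psi)$ and $M_{2k}(\psi)$ for the spaces of cusp forms and modular forms of character $\psi$ on $\Gamma^*$, and $b_f(v)$ for the $v$-th coefficient of such a form $f$.

\begin{lemma}\label{lem:kill}
For $F\in\sM$, the operator $T_F$ annihilates every cuspidal function.
\end{lemma}

\begin{proof}
Let $\ell=k\ge2$ and $m,n>0$. The functional $\tr_{m,n}$ on $S_{2k}(\psi)$ is the Petersson product with some cusp form. By Petersson's formula, the $v$-th coefficient of this form is proportional to $v^{2k-1}\,\overline{\tr_{m,n}\F_{-v,k}(\cdot,k)}$. So Proposition~\ref{prop:unfold} shows that
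\begin{equation}\label{eq:kernel}
f_{m,n}:=\sum_{v\ge1}v^{k-1}T_vZ(m,n;k)\,q^v\in S_{2k}(\psi),\qquad\langle f,f_{m,n}\rangle=C\tr_{m,n}f,
\end{equation}
with a constant $C\ne0$. The form $Ff_{m,n}$ has weight $2$ and trivial character on a group with one cusp. Its constant term $T_FZ(m,n;k)$ is therefore zero. This suffices, since the Poincar\'e series \eqref{eq:cusp} span $S_\kappa(\ep^r)$.

Let $k=1$. We may assume that $\rho^*\equiv1\pmod{4N}$, so that $\psi(W_d)=\mu(d)$. Put $\varsigma(v):=\sum_{d\mid v,\,(d,N)=1}d$. If $n^*=x^2$, then for each $d$ in \eqref{eq:hecke} only $g=(x,v/d)$ contributes to $T_v\vartheta(n)$. Hence
\begin{equation}\label{eq:theta}
T_v\vartheta=\varsigma(v)\vartheta.
\end{equation}
The form $f:=\sum_{d\mid N}\mu(d)dE_2(d\tau)\in M_2(\psi)$ has $b_f(v)=-24\varsigma(v)$ for $v\ge1$. The constant terms of $Ff$ and of $F$ vanish, so $\sum_vc_F(v)\varsigma(v)=0$.
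\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply $T_F$ to the formula in Proposition~\ref{prop:coeff}. The cuspidal term disappears by Lemma~\ref{lem:kill}. The constant $c_0$ of Lemma~\ref{lem:G} contributes to none of the traces below, by Section~\ref{sec:cont}.

If $mn<0$, then Lemma~\ref{lem:G} and \eqref{eq:cm} give $\tr_{m,n}P_F=T_F\Lambda(m,n;k)$. It remains to identify $\sT_nG_F$ for $n>0$. By \eqref{eq:geo},
\begin{equation}\label{eq:final}
\sT_n\F_\ell(\cdot,s)=\frac{2(4\pi)^{-\ell}A_\ell(s)}{(2k-1)!}\,T_FZ_h(n;s).
\end{equation}
If $\ell=1-k$, the factor on the right equals $-(-2\pi)^k/(k-1)!$ at $s=k$. So Lemma~\ref{lem:G} gives $\sT_nG_F=T_FZ_h(n;k)$, as required.

If $\ell=k$, then $Z_h(\cdot\,;k)=0$. By Proposition~\ref{prop:unfold}, it follows that $\sT_n\F_{v,k}(\cdot,k)=0$ for every $v\in\Z$. Lemma~\ref{lem:G} now shows that $\sT_nG_F$ is $C_k$ times the derivative of \eqref{eq:final} at $s=k$. Since $A_k(k)=(-2)^k(k-1)!$, we obtain
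\[
\sT_nG_F=(-1)^k\frac2\pi\,T_F\,\partial_sZ_h(n;s)\big|_{s=k}.
\]
This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Theorem~\ref{thm:main} shows that (1) implies (2). To deduce (3) from (2), note that $T$ does not mix positive and negative indices. For $n>0$, apply (2) to $h\in S_\kappa(\ep^r)$. For $n<0$, apply it to a $\xi$-preimage of an element of $S_{2-\kappa}(\ep^{-r})$. Such a preimage exists by \cite[Theorem 3.7]{BF}, and it has $a_h(m)=0$ for $m>0$ by \eqref{eq:shadow}.

Assume (3). For $p\mid N$ we have $T_{pv}=\pfrac{\rho^*}pT_v$, so we can write $T=\sum_{(v,N)=1}c(v)v^{k-1}T_v$. For the same reason, we may add to $c$ any combination of the functions
\[
\one_{pv}-p^{k-1}\pfrac{\rho^*}p\one_v,\qquad p\mid N,\quad v\ge1,
\]
without changing $\sum_v c(v)v^{k-1}T_v$. Let $\mathcal S:=S_{2k}(\psi)$ if $k\ge2$, and $\mathcal S:=M_2(\psi)$ if $k=1$. By Serre duality \cite[Theorem 3.1]{Bor}, a finitely supported function is $c_F$ for some $F\in\sM$ if and only if it pairs to zero with $b_f$ for every $f\in\mathcal S$. Since $\mathcal S$ has finite dimension, it is enough to prove that $\sum_vc(v)b_f(v)=0$ for those $f\in\mathcal S$ which satisfy
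\begin{equation}\label{eq:new}
b_f(pv)=-\psi(W_p)\,p^{k-1}b_f(v)\qquad\text{for all }p\mid N\text{ and }v\ge1.
\end{equation}

Let $k=1$. If $\psi=1$ then $\mathcal S=0$. Otherwise $\mathcal S$ is spanned by $f=\sum_{d\mid N}\psi(W_d)dE_2(d\tau)$, for which $b_f(p)/b_f(1)=1+p+p\psi(W_p)$. So \eqref{eq:new} forces $\psi(W_p)=-1$ for all $p\mid N$. In that case $\vartheta\ne0$, and the claim follows from $T\vartheta=0$ and \eqref{eq:theta}.

Let $\ell=k\ge2$. Condition \eqref{eq:new} says that $f$ and $f|W_p$ have trace zero to level $N/p$ for each $p\mid N$. So $f$ lies in the new subspace, and we may take it to be a normalized newform. For a positive squarefree index $m$, the root number of $f\otimes\pfrac{m^*}\cdot$ is
\[
(-1)^k\psi(W_N)\pfrac{m^*}{-N}=(-1)^k\mu(N)\delta=1,
\]
by \eqref{eq:parity} and because $\mu(N)=\theta(-1)$. If one quadratic twist of a newform with trivial character has root number $1$, then some quadratic twist with the same local behavior at a given finite set of places has nonzero central value \cite[Theorem B]{FH}. Applying this at $\infty$ and the primes dividing $N$, we may choose $m$ so that $L(f\otimes\pfrac{m^*}\cdot,k)\ne0$. The classes in $\Gamma^*\backslash\sQ_{m^2}$ are the $[0,m,c]$ with $c$ modulo $m$, and they have weights $\pfrac{m^*}c$. Hence $\tr_{m,m}f$ is a nonzero multiple of this $L$-value, and $\langle f,f_{m,m}\rangle\ne0$ by \eqref{eq:kernel}.

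The operators $T_v$ are multiplicative in $v$. For $p\nmid N$ write $T_p=T^++T^0+T^-$, according as $d$, $u$, or $g$ equals $p$ in \eqref{eq:hecke}. Then $T^+T^0=T^0T^-=0$ and $T^+T^-=p$, so
\[
\sum_{j\ge0}T_{p^j}X^j=(1-T^-X)^{-1}(1-T^0X)^{-1}(1-T^+X)^{-1}=(1-T_pX+pX^2)^{-1}.
\]
It follows that $T_wT_v=\sum_{d\mid(v,w)}d\,T_{vw/d^2}$ whenever $(v,N)=1$. Let $T(v)$ be the usual Hecke operator in weight $2k$. The $w$-th coefficient of $\sum_vc(v)f_{m,m}|T(v)$ is then $w^{k-1}T_wTZ(m,m;k)$, which is zero by (3) and \eqref{eq:cusp}. The $T(v)$ are self-adjoint, so taking the Petersson product with $f$ gives $\sum_vc(v)b_f(v)=0$. This proves (1).
\end{proof}

\end{document}
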